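\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\upshape(\alph*),leftmargin=*}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\gp}{\gamma^{+}}
\newcommand{\gs}{\gamma_{\operatorname{s}}}
\newcommand{\Cb}{\mathrm{C}_{\operatorname{b}}}
\newcommand{\tco}{\tau_{\operatorname{co}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
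\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Bi-continuity and local equicontinuity on arbitrary Saks spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every Saks space the locally bi-continuous operator families with a metrisable index set are exactly the strongly continuous and locally equicontinuous families for the C-sequential modification of the mixed topology. This removes the hypothesis on the space from a theorem of Kruse and Seifert. We also remove their hypotheses for equitightness and exponential equicontinuity. The mixed topology itself describes all bi-continuous families if and only if it is C-sequential. It describes all bi-continuous semigroups on $\Cb(\Omega)$, $\Omega$ metrisable, if and only if Prohorov's theorem holds for the finite Borel measures on $\Omega$. Finally, we answer a question of Kruse and Seifert on the generation of cosine families.
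\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify bi-continuous families of operators with strongly continuous and locally equicontinuous families on a locally convex space, and to do so without any assumption on the underlying Saks space.

Bi-continuous semigroups were introduced by K\"uhnemund \cite{Kue03}. They act on a Saks space $(X,\norm{\cdot},\tau)$, and their definition uses both the norm and the coarser topology $\tau$. It is natural to try to replace this pair by Wiweger's mixed topology $\gamma$ \cite{Wiw61}. Farkas \cite[Theorem 3.4]{Far11} and Kunze \cite{Kun09} showed that bi-continuous semigroups on $\Cb(\Omega)$ are locally $\gamma$-equicontinuous if $\Omega$ is Polish. The same holds on sequentially complete Saks spaces for which $\gamma$ is C-sequential, by Kraaij \cite[Theorem 7.4]{Kra16} and Kruse and Schwenninger \cite[Theorem 3.17]{KSc22}. The most general results known to us are due to Kruse and Seifert \cite[Theorems 5.3, 5.4, Corollary 5.5]{KSe26}. They treat general operator families and identify local bi-continuity with strong continuity and local equicontinuity for $\gamma$, again if $\gamma$ is C-sequential. They deduce equitightness if $\gamma$ equals the submixed topology $\gs$. To pass from local to exponential equicontinuity they assume a countable quasi-convexity condition on the seminorms of $\gamma$.

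There is a bi-continuous semigroup which is not locally $\gamma$-equicontinuous \cite[Example 4.1]{Far11}. So the question remains whether the whole bi-continuous theory is a special case of the locally convex one. We show that it is. Let $\gp$ be the finest locally convex topology with the same convergent sequences as $\gamma$. On every Saks space, and for every metrisable index set,
\[
\text{locally $\tau$-bi-continuous}\quad\Longleftrightarrow\quad\text{$\gp$-strongly continuous and locally $\gp$-equicontinuous}.
\]
The topology $\gp$ is again a mixed topology, it is sequentially complete if $\gamma$ is, and it equals $\gamma$ in the C-sequential case. We also show that the assumption $\gamma=\gs$ is superfluous and that the quasi-convexity condition always holds. The construction of $\gp$ is due to Webb \cite{Web68}, and Sentilles \cite{Sen70} studied it for strict topologies. The results on semigroups quoted above use the equality $\gamma=\gp$ as a hypothesis.

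We then determine how far these results can go. No topology other than $\gp$ describes all bi-continuous families, so $\gamma$ does so only if it is C-sequential. For semigroups alone, the latter condition is not necessary in general. However, it is necessary on $\Cb(\Omega)$ for every metrisable $\Omega$. This yields a converse to the theorem of Farkas and Kunze: if $\Omega$ is a Borel subset of a Polish space, then all bi-continuous semigroups on $\Cb(\Omega)$ are locally $\gamma$-equicontinuous if and only if $\Omega$ is Polish.

In Section \ref{sect:seq} we relate sequential equicontinuity to Webb's construction. Section \ref{sect:mixed} describes the equicontinuous sets of operators for $\gamma$ and $\gp$. The main theorems are proved in Section \ref{sect:main}, and their sharpness in Section \ref{sect:sharp}. Section \ref{sect:appl} contains the applications, including the results on $\Cb(\Omega)$ and a generation theorem for cosine families.

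\section{Sequential equicontinuity and the C-sequential modification}\label{sect:seq}

All vector spaces are real or complex and non-zero. Let $(X,\eta)$ be a Hausdorff locally convex space. We write $(X,\eta)'$ for its dual and $\calL(X,\eta)$ for its continuous linear operators. For a seminorm $p$ let $K_p$ be the set of linear functionals $y$ with $|y(x)|\leq p(x)$ for all $x\in X$. This set is convex and compact for pointwise convergence, and $p(x)=\max_{y\in K_p}|y(x)|$. For a set $\calS$ of linear maps on $X$ we put
\[
p_{\calS}(x)\coloneqq\sup_{T\in\calS}p(Tx)\quad(x\in X).
\]
The set $\calS$ is \emph{$\eta$-equicontinuous} if $p_{\calS}$ is a continuous seminorm for every continuous seminorm $p$. It is \emph{sequentially $\eta$-equicontinuous} if $p_{\calS}(x_n)\to0$ for all such $p$ and all null sequences $(x_n)$.

\begin{definition}[{\cite{Web68}}]
The \emph{C-sequential modification} $\eta^+$ of $\eta$ is the topology generated by all sequentially $\eta$-continuous seminorms on $X$.
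\end{definition}

The space $(X,\eta)$ is \emph{C-sequential} if $\eta=\eta^+$. By \cite[Theorem 1]{Sni73}, it is equivalent to require that convex sequentially open sets are open. A topological space is \emph{sequential} if its sequentially closed subsets are closed. Metrisable spaces are sequential.

\begin{proposition}\label{prop:plus}
Let $(X,\eta)$ be a Hausdorff locally convex space.
\begin{enumerate}
\item The topologies $\eta\subseteq\eta^+$ have the same convergent sequences, Cauchy sequences and bounded sets. In particular, $(X,\eta^+)$ is C-sequential.
\item A map from a sequential space to $X$ is $\eta$-continuous if and only if it is $\eta^+$-continuous.
\item A set $\calS$ of linear maps on $X$ is sequentially $\eta$-equicontinuous if and only if it is $\eta^+$-equicontinuous.
\end{enumerate}
\end{proposition}

\begin{proof}
The null sequences agree by definition. A sequence $(x_n)$ is Cauchy if and only if $x_{m_k}-x_{n_k}\to0$ whenever $m_k,n_k\to\infty$. A set is bounded if and only if $x_n/n\to0$ for all sequences $(x_n)$ in it. This proves (a), and (b) follows.

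For (c), note that $\calS$ is sequentially equicontinuous if and only if
\begin{equation}\label{eq:diag}
T_nx_n\to0\quad\text{for all sequences $(T_n)$ in $\calS$ and all null sequences $(x_n)$.}
\end{equation}
By (a), this condition is the same for $\eta$ and $\eta^+$. Suppose that it holds, and let $q$ be an $\eta^+$-continuous seminorm. Then $q_{\calS}(x_n)\to0$ for all null sequences. Taking $x_n=x/n$ shows that $q_{\calS}$ is finite. So $q_{\calS}$ is a sequentially continuous seminorm, and hence $\eta^+$-continuous. The converse is clear from \eqref{eq:diag}.
\end{proof}

In particular, the strongly continuous and sequentially locally equicontinuous semigroups of Federico and Rosestolato \cite{FR20} are the strongly continuous and locally equicontinuous semigroups on $(X,\eta^+)$. For bi-continuous semigroups, the fact that sequential equicontinuity depends only on the convergent sequences was noted in \cite[Remark 2.6 (c)]{KSc22}.

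\section{Mixed topologies, bi-equicontinuity and equitightness}\label{sect:mixed}

Let $(X,\norm{\cdot})$ be a normed space, $\calL(X)$ its space of bounded operators and $\tau$ a Hausdorff locally convex topology coarser than the norm topology. We denote by $\calN_\tau$ the set of $\tau$-continuous seminorms $p\leq\norm{\cdot}$. The triple $(X,\norm{\cdot},\tau)$ is a \emph{Saks space} if $\norm{x}=\sup_{p\in\calN_\tau}p(x)$ for all $x\in X$. Its \emph{mixed topology} $\gamma$ is the finest linear topology that agrees with $\tau$ on norm-bounded sets. The Saks space is called sequentially complete or C-sequential if $(X,\gamma)$ is.

We use the following facts freely, see \cite{Wiw61} and \cite[Section I.1]{Coo78}. The topology $\gamma$ is locally convex and lies between $\tau$ and the norm topology. Its bounded sets are the norm-bounded sets. A sequence is $\gamma$-convergent if and only if it is norm-bounded and $\tau$-convergent.

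\begin{definition}
Let $(X,\norm{\cdot},\tau)$ be a Saks space. A seminorm $q$ on $X$ is \emph{tight} if for every $\eps>0$ there is a $\tau$-continuous seminorm $p$ with $q\leq p+\eps\norm{\cdot}$. A set $\calS$ of linear maps on $X$ is
\begin{enumerate}
\item \emph{bounded} if it is a bounded subset of $\calL(X)$,
\item \emph{equitight} if $p_{\calS}$ is a tight seminorm for all $p\in\calN_\tau$,
\item \emph{bi-equicontinuous} if $p_{\calS}(x_n)\to0$ for all $p\in\calN_\tau$ and all norm-bounded $\tau$-null sequences $(x_n)$.
\end{enumerate}
\end{definition}

Parts (b) and (c) restate \cite[Definitions 5.1, 4.1]{KSe26}. The first equivalence of the next lemma is classical in a dual form, see \cite[Section I.1]{Coo78}.

\begin{lemma}\label{lem:tight}
Let $(X,\norm{\cdot},\tau)$ be a Saks space. For a seminorm $q$ on $X$ the following are equivalent.
\begin{enumerate}
\item $q$ is $\gamma$-continuous.
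\item $q$ is tight.
\item There are $C\geq0$ and a sequence $(p_n)$ in $\calN_\tau$ such that $q\leq C\sup_{n\in\N}2^{-n}p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
``(a)$\Rightarrow$(b)'' Let $\eps>0$. As $\gamma$ and $\tau$ agree on the unit ball, there is a $\tau$-continuous seminorm $r$ such that $q(x)\leq\eps$ whenever $\max\{r(x),\norm{x}\}\leq1$. By homogeneity, $q\leq\eps r+\eps\norm{\cdot}$.

``(b)$\Rightarrow$(a)'' If $(x_i)$ is a norm-bounded net with $\tau$-limit $x$, then $q(x_i-x)\to0$ for every tight $q$. So the topology generated by the tight seminorms agrees with $\tau$ on norm-bounded sets, and is therefore coarser than $\gamma$.

``(b)$\Rightarrow$(c)'' After scaling we may assume $q\leq\norm{\cdot}$. Choose $\tau$-continuous seminorms $r_n$ with $q\leq r_n+4^{-n}\norm{\cdot}$ for $n\in\N_0$, where $r_0=0$. For $n\in\N$ let
\[
H_n\coloneqq\{u\in K_{r_n+r_{n-1}}\mid\norm{u}\leq5\cdot4^{-n}\},\qquad p_n(x)\coloneqq\frac{4^n}{5}\sup_{u\in H_n}|u(x)|.
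\]
Then $p_n\in\calN_\tau$. Let $y\in K_q$. The Hahn--Banach theorem, applied to the diagonal of $X\times X$ and the seminorm $(x,x')\mapsto r_n(x)+4^{-n}\norm{x'}$, gives $y_n\in K_{r_n}$ with $\norm{y-y_n}\leq4^{-n}$. Thus $y=\sum_{n\geq1}(y_n-y_{n-1})$ and $y_n-y_{n-1}\in H_n$. Taking the supremum over $y$, we get $q\leq5\sum_{n\geq1}4^{-n}p_n\leq5\sup_n2^{-n}p_n$.

``(c)$\Rightarrow$(b)'' For every $N\in\N$ we have $\sup_n2^{-n}p_n\leq\max_{n\leq N}p_n+2^{-N}\norm{\cdot}$.
\end{proof}

The set $\calN_\tau$ is \emph{countably convex} if $\sum_na_np_n\in\calN_\tau$ whenever $p_n\in\calN_\tau$, $a_n\geq0$ and $\sum_na_n=1$ \cite{Kra16}. It is \emph{countably quasi-convex} if this holds with $\sup_na_np_n$ in place of the sum \cite[Section 3]{KSe26}.

\begin{proposition}\label{prop:saks}
Let $(X,\norm{\cdot},\tau)$ be a Saks space and $\eta\in\{\gamma,\gp\}$.
\begin{enumerate}
\item A seminorm $q$ is $\eta$-continuous if for every $\eps>0$ there is an $\eta$-continuous seminorm $p$ with $q\leq p+\eps\norm{\cdot}$. In particular, $\calN_\eta$ is countably convex.
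\item $(X,\norm{\cdot},\gp)$ is a C-sequential Saks space with mixed topology $\gp$. It is sequentially complete if and only if $(X,\norm{\cdot},\tau)$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $\eta=\gamma$ apply Lemma \ref{lem:tight}. For $\eta=\gp$ note that $\limsup_nq(x_n)\leq\eps\sup_n\norm{x_n}$ for every $\gamma$-null sequence $(x_n)$ and every $\eps>0$. Countable convexity follows by estimating the tail of the series by the norm.

(b) Norm-null sequences are $\gamma$-null, so $\gp$ is coarser than the norm topology. Since $\calN_\tau\subseteq\calN_{\gp}$, the triple is a Saks space. By (a) and Lemma \ref{lem:tight}, applied to this triple, its mixed topology is $\gp$. The rest follows from Proposition \ref{prop:plus} (a).
\end{proof}

\begin{remark}\label{rem:submixed}
Let $(X,\norm{\cdot},\tau)$ be a Saks space.
\begin{enumerate}
\item If $\calN_\tau$ is countably quasi-convex, then $\tau=\gamma$ by Lemma \ref{lem:tight} (c). Hence countable quasi-convexity and countable convexity of $\calN_\tau$ are both equivalent to $\tau=\gamma$.
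\item Let $\calP$ be a directed system of seminorms which generates $\tau$ and has supremum $\norm{\cdot}$. The \emph{submixed topology} $\gs$ is generated by the seminorms $\sup_na_np_n$, where $p_n\in\calP$ and $0\leq a_n\to0$. When $\gs=\gamma$ holds is studied in \cite{KSc22,Kru24}. By Lemma \ref{lem:tight}, it always holds for $\calP=\calN_\tau$.

The choice of $\calP$ matters here. On $\ell^\infty(\N^2)$ let $\tau$ be generated by the system $\calP$ of the seminorms
\[
x\mapsto\max\Bigl\{\max_{i,j\leq k}|x_{ij}|,\ \max_{i\leq k}\sup_{j\in\N}4^{-i}|x_{ij}|\Bigr\}\quad(k\in\N).
\]
Every seminorm $s=\sup_na_np_n$ as above satisfies $\limsup_{j\to\infty}s(e_{ij})\leq4^{-i}\sup_na_n$ on the unit vectors. So the tight seminorm $x\mapsto\sup_{i,j}2^{-i}|x_{ij}|$ is not $\gs$-continuous.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:sets}
Let $(X,\norm{\cdot},\tau)$ be a Saks space and $\calS$ a set of linear maps on $X$.
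\begin{enumerate}
\item $\calS$ is $\gamma$-equicontinuous if and only if it is bounded and equitight.
\item $\calS$ is $\gp$-equicontinuous if and only if it is bounded and bi-equicontinuous.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\calS$ is equicontinuous for $\gamma$ or $\gp$, then $\{Tx\mid T\in\calS,\,\norm{x}\leq1\}$ is bounded for that topology, hence in norm. So we may assume that $\norm{T}\leq C$ for all $T\in\calS$.

(a) If $\calS$ is $\gamma$-equicontinuous, then it is equitight by Lemma \ref{lem:tight}. Conversely, let $\calS$ be equitight, $q$ a $\gamma$-continuous seminorm and $\eps>0$. Choose a $\tau$-continuous seminorm $p$ with $q\leq p+\eps\norm{\cdot}$. Then $q_{\calS}\leq p_{\calS}+\eps C\norm{\cdot}$. Hence $q_{\calS}$ is tight, and so $\gamma$-continuous.

(b) Bi-equicontinuity means that $(T_nx_n)$ is $\tau$-null whenever $T_n\in\calS$ and $(x_n)$ is $\gamma$-null. Since $(T_nx_n)$ is norm-bounded, this is \eqref{eq:diag} for $\gamma$. Now apply Proposition \ref{prop:plus} (c).
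\end{proof}

Under the assumption $\gamma=\gs$, part (a) is contained in \cite[Proposition 3.16]{KSc22}, where the ``if'' direction is proved in general.

\begin{remark}\label{rem:bounded}
Boundedness cannot be omitted. On $\ell^\infty$ with the topology of pointwise convergence, the operators $x\mapsto nx_1e_n$, $n\in\N$, are equitight and bi-equicontinuous, but their norms are unbounded. Accordingly, the non-local version of \cite[Theorem 5.3 (i)]{KSe26} has to be read for bounded families, and we include boundedness in the definition below.
\end{remark}

\section{Relations between bi-continuity, local equicontinuity and equitightness}\label{sect:main}

Let $I$ be a Hausdorff topological space and $(S(t))_{t\in I}$ a family of linear maps on a Saks space. It is \emph{$\eta$-strongly continuous} if all orbits $t\mapsto S(t)x$ are $\eta$-continuous. It has a property of sets of operators \emph{locally} if $S(J)\coloneqq\{S(t)\mid t\in J\}$ has this property for all compact $J\subseteq I$. It is \emph{(locally) $\tau$-bi-continuous} if it is $\tau$-strongly continuous, (locally) bounded and (locally) bi-equicontinuous.

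As in \cite{KSe26}, $I$ is a \emph{$k_{\operatorname{lcs}}$-space} if continuity of maps from $I$ to Hausdorff locally convex spaces can be tested on compact sets. Sequential Hausdorff spaces are $k_{\operatorname{lcs}}$-spaces. A locally convex space is a \emph{strong Mackey space} if all weak$^*$-compact sets in its dual are equicontinuous. It is \emph{$c_0$-barrelled} if all weak$^*$-null sequences in its dual are equicontinuous.

\begin{theorem}\label{thm:main}
Let $(X,\norm{\cdot},\tau)$ be a Saks space and $(S(t))_{t\in I}$ a family of linear maps on $X$, indexed by a Hausdorff space $I$. Consider the following properties of the family.
\begin{enumerate}
\item It is locally $\tau$-bi-continuous.
\item It is $\gp$-strongly continuous and locally $\gp$-equicontinuous.
\item It is $\gamma$-strongly continuous and locally $\gp$-equicontinuous.
\item It is $\gamma$-strongly continuous and locally $\gamma$-equicontinuous.
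\item It is $\gamma$-strongly continuous, locally equitight and locally bounded.
\item It is $\gamma$-strongly continuous and lies in $\calL(X,\gp)$.
\end{enumerate}
They are related as follows.
\begin{enumerate}[label=\upshape(\roman*),widest=iii]
\item If $I$ is sequential, then \textup{(a)}$\Leftrightarrow$\textup{(b)}. If $I$ is a $k_{\operatorname{lcs}}$-space, then \textup{(a)}$\Leftrightarrow$\textup{(c)}.
\item We always have \textup{(e)}$\Leftrightarrow$\textup{(d)}$\Rightarrow$\textup{(c)}.
\item If $(X,\gp)$ is a strong Mackey space, or if it is $c_0$-barrelled and $I$ is sequential, then \textup{(c)}$\Leftrightarrow$\textup{(f)}.
\item If $(X,\norm{\cdot})$ is complete, then local boundedness may be omitted from \textup{(e)}.
\end{enumerate}
Parts \textup{(i)} and \textup{(ii)} remain true if the word ``locally'' is deleted throughout.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:sets} (b), property (a) says that the family is $\tau$-strongly continuous and locally $\gp$-equicontinuous. Thus (b)$\Rightarrow$(c)$\Rightarrow$(a). If (a) holds, then each orbit is norm-bounded on compact sets, and hence $\gamma$-continuous on them. This gives (c) if $I$ is a $k_{\operatorname{lcs}}$-space. If $I$ is sequential, then (b) follows by Proposition \ref{prop:plus} (b).

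(ii) Apply Proposition \ref{prop:sets} (a) and Proposition \ref{prop:plus} (c). The proofs of (i) and (ii) work equally for the non-local versions.

(iii) Clearly (c) implies (f). Assume (f), and let $J\subseteq I$ be compact, $p$ a $\gamma$-continuous seminorm and $(x_n)$ a $\gamma$-null sequence. By Proposition \ref{prop:plus} (c), it suffices to show that $p_{S(J)}(x_n)\to0$.

In the strong Mackey case we argue as in \cite[Lemma 3.8]{Kun09}. The map $J\times K_p\to(X,\gp)'$, $(t,y)\mapsto y\circ S(t)$, is weak$^*$-continuous because
\[
|y(S(t)x)-y_0(S(t_0)x)|\leq p(S(t)x-S(t_0)x)+|(y-y_0)(S(t_0)x)|.
\]
Its range is compact, hence $\gp$-equicontinuous. So $p_{S(J)}$ is $\gp$-continuous.

In the other case $J$ is compact and sequential, hence sequentially compact \cite[Theorem 3.10.31]{Eng89}. If the claim fails, then after passing to a subsequence there are $\eps>0$, points $t_n\to t$ in $J$ and $y_n\in K_p$ with $|y_n(S(t_n)x_n)|\geq\eps$. The functionals $z_n\coloneqq y_n\circ(S(t_n)-S(t))$ form a weak$^*$-null sequence in $(X,\gp)'$, so they are equicontinuous. This gives the contradiction
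\[
\eps\leq|z_n(x_n)|+p(S(t)x_n)\to0.
\]

(iv) By equitightness, each $S(t)$ is continuous from the norm topology to $\tau$. So it has closed graph and lies in $\calL(X)$. For compact $J$ the sets $S(J)x$ are $\gamma$-compact, hence norm-bounded, and the uniform boundedness principle applies.
\end{proof}

If $\gamma$ is C-sequential, then (b), (c) and (d) coincide and part (i) becomes \cite[Theorem 5.3 (i)]{KSe26}. Part (ii) removes the assumption $\gamma=\gs$ from \cite[Theorem 5.3 (ii)]{KSe26}. The strong Mackey spaces in \cite[Theorem 5.3 (iv)]{KSe26} are C-sequential, so that result is contained in (i) and (iii).

We turn to weights. Let $\calF$ be a set of functions $k\colon I\to(0,\infty)$ such that $k$ and $1/k$ are bounded on compact sets. A family is $\calF$-bounded if $\{k(t)S(t)\mid t\in I\}$ is bounded for some $k\in\calF$, and likewise for the other properties. Following \cite{KSe26}, we say that $\calF$ has rV$_\infty$ if for each $k_1\in\calF$ there is $k_2\in\calF$ such that $k_2/k_1$ vanishes at infinity. The word \emph{exponentially} refers to $I=[0,\infty)$ and $\calF=\{t\mapsto\e^{\alpha t}\mid\alpha\in\R\}$, which has rV$_\infty$.

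\begin{theorem}\label{thm:weights}
In the setting of Theorem \ref{thm:main}, let $\calF$ be as above with \textup{rV}$_\infty$.
\begin{enumerate}[label=\upshape(\roman*),widest=iii]
\item For $\eta\in\{\gamma,\gp\}$, the family is $\calF$-$\eta$-equicontinuous if and only if it is locally $\eta$-equicontinuous and $\calF$-bounded.
\item If $I$ is sequential, then the family is locally $\tau$-bi-continuous and $\calF$-bounded if and only if it is $\gp$-strongly continuous and $\calF$-$\gp$-equicontinuous. For a $k_{\operatorname{lcs}}$-space $I$ this holds with $\gamma$-strong continuity.
\item If the family is $\calF$-bounded, then local equitightness, $\calF$-equitightness and $\calF$-$\gamma$-equicontinuity are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The ``only if'' part follows from Proposition \ref{prop:sets} and the local boundedness of $1/k$. Conversely, let the family be locally $\eta$-equicontinuous and $\calF$-bounded. By rV$_\infty$, there is $k\in\calF$ such that $k(t)\norm{S(t)}$ vanishes at infinity. Given $p\in\calN_\eta$ and $\eps>0$, there is thus a compact set $J\subseteq I$ with
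\begin{equation}\label{eq:weight}
\sup_{t\in I}p(k(t)S(t)x)\leq\Bigl(\sup_{t\in J}k(t)\Bigr)p_{S(J)}(x)+\eps\norm{x}\quad(x\in X).
\end{equation}
By Proposition \ref{prop:saks} (a), the left-hand side is an $\eta$-continuous seminorm.

(ii) Combine (i) with Theorem \ref{thm:main} (i).

(iii) $\calF$-equitightness implies local equitightness. By Proposition \ref{prop:sets} (a) and part (i), this implies $\calF$-$\gamma$-equicontinuity, which in turn implies $\calF$-equitightness.
\end{proof}

A family $(S(t))_{t\geq0}$ of linear maps with $S(0)=\id$ is a \emph{semigroup} if $S(t)S(s)=S(t+s)$ for $t,s\geq0$. It is a \emph{cosine family} if $2S(t)S(s)=S(t+s)+S(t-s)$ for $t\geq s\geq0$.

\begin{corollary}\label{cor:sg}
Let $(S(t))_{t\geq0}$ be a semigroup or a cosine family on an arbitrary Saks space $(X,\norm{\cdot},\tau)$. Consider the following properties.
\begin{enumerate}
\item It is locally $\tau$-bi-continuous.
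\item It is locally $\tau$-bi-continuous and exponentially bounded.
\item It is $\gp$-strongly continuous and locally $\gp$-equicontinuous.
\item It is $\gp$-strongly continuous and exponentially $\gp$-equicontinuous.
\item It is $\gamma$-strongly continuous and locally $\gamma$-equicontinuous.
\item It is $\gamma$-strongly continuous and exponentially $\gamma$-equicontinuous.
\item It is $\gamma$-strongly continuous, locally bounded and locally equitight.
\item It is $\gamma$-strongly continuous, locally bounded and exponentially equitight.
\end{enumerate}
Then \textup{(a)--(d)} are equivalent, and \textup{(e)--(h)} are equivalent and imply \textup{(a)}.
\end{corollary}

\begin{proof}
Each property implies that $C\coloneqq\sup_{t\leq2}\norm{S(t)}<\infty$. Choose $\omega\geq0$ with $2C\e^{-\omega}+\e^{-2\omega}\leq1$. The usual induction, based on $S(t+1)=S(t)S(1)$ or $S(t+1)=2S(t)S(1)-S(t-1)$, gives $\norm{S(t)}\leq C\e^{\omega t}$ for all $t\geq0$. Now apply Theorems \ref{thm:main} and \ref{thm:weights}.
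\end{proof}

This should be compared with \cite[Corollary 5.5 (i)--(iii)]{KSe26}, where each group of equivalences has its own hypothesis on the space. For cosine families there is a further case in which local equicontinuity is automatic. We use a Baire category argument of the kind known for group actions, cf.~\cite{CM70}.

\begin{theorem}\label{thm:cos_auto}
Let $(X,\norm{\cdot},\tau)$ be a Saks space whose closed unit ball $B$ is $\tau$-metrisable. Then every $\tau$-strongly continuous, locally bounded cosine family in $\calL(X,\gp)$ is locally $\tau$-bi-continuous.
\end{theorem}

\begin{proof}
Choose $\tau$-continuous seminorms $p_1\leq p_2\leq\dots$ such that the sets $U_j\coloneqq\{x\in B\mid p_j(x)\leq1\}$ form a neighbourhood base of $0$ in $B$. A norm-bounded sequence is then $\gamma$-null if and only if it is null for every $p_m$. For fixed $m,k\in\N$ the sets
\[
F_{m,k,j}\coloneqq\{t>0\mid p_m(S(t)x)\leq1/k\text{ for all }x\in U_j\}\quad(j\in\N)
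\]
are closed in $(0,\infty)$. They cover $(0,\infty)$ because each $S(t)$ preserves $\gamma$-null sequences. By Baire's theorem, $G\coloneqq\bigcap_{m,k}\bigcup_j\operatorname{int}F_{m,k,j}$ is comeagre in $(0,\infty)$. By construction and local boundedness, $(S(s_n)x_n)$ is $\gamma$-null whenever $s_n\to s\in G$ and $(x_n)$ is $\gamma$-null.

Now let $t_n\to t$ in $[0,\infty)$ and let $(x_n)$ be $\gamma$-null. Choose $s>0$ with $s+t\in G$ and $2s+t\in G$. Since $(S(s)x_n)$ is $\gamma$-null, we obtain
\[
S(t_n)x_n=2S(s+t_n)S(s)x_n-S(2s+t_n)x_n\to0.
\]
By passing to subsequences, this gives \eqref{eq:diag} for $S(J)$ whenever $J\subseteq[0,\infty)$ is compact.
\end{proof}

\section{Sharpness of the results}\label{sect:sharp}

We first show that the choice of $\gp$ is forced.

\begin{theorem}\label{thm:unique}
Let $(X,\norm{\cdot},\tau)$ be a Saks space and $\eta$ a Hausdorff locally convex topology on $X$. Consider the following statements.
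\begin{enumerate}
\item $\eta=\gp$.
\item For every metrisable $I$, a family $(S(t))_{t\in I}$ is $\tau$-bi-continuous if and only if it is $\eta$-strongly continuous and $\eta$-equicontinuous.
\item A family $(S(t))_{t\geq0}$ is locally $\tau$-bi-continuous if and only if it is $\eta$-strongly continuous and locally $\eta$-equicontinuous.
\item Every $\tau$-bi-continuous family with a compact index set is $\eta$-equicontinuous.
\end{enumerate}
Then \textup{(a)}$\Leftrightarrow$\textup{(b)}. If $(X,\eta)$ is separable, then \textup{(a)}$\Leftrightarrow$\textup{(c)}. If $\eta=\gamma$, then \textup{(a)}$\Leftrightarrow$\textup{(d)}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, (a) implies the other statements. Fix $x_0\neq0$. For a seminorm $q$ define
\[
S_q(y)x\coloneqq y(x)x_0\quad(y\in K_q,\ x\in X).
\]
For every Hausdorff locally convex topology on $X$, this family is strongly continuous, and it is equicontinuous if and only if $q$ is continuous. By Proposition \ref{prop:sets} (b), it is $\tau$-bi-continuous if and only if $q$ is $\gp$-continuous. As $K_q$ is compact, (d) implies $\gp\subseteq\eta$, which is (a) if $\eta=\gamma$. Giving $K_q$ the discrete topology instead, we see that (b) implies (a).

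Assume (c) and let $(X,\eta)$ be separable. The constant families $S(t)x=y(x)x_0$ show that $\eta$ and $\gp$ have the same dual, and so the same closed subspaces. Hence $(X,\gp)$ is separable as well. Let $q$ be a seminorm which is continuous for one of the two topologies. Then the compact convex set $K_q$ is metrisable. By the Hahn--Mazurkiewicz theorem, there is a continuous surjection $\pi\colon[0,1]\to K_q$. Applying (c) to $S(t)\coloneqq S_q(\pi(\min\{t,1\}))$ shows that $q$ is continuous for the other topology too.
\end{proof}

In particular, the conclusion of \cite[Theorem 5.3 (i)]{KSe26} characterises the C-sequential Saks spaces.

\begin{remark}
The hypotheses of Theorem \ref{thm:main} (iii) are necessary as well. If (f)$\Rightarrow$(c) holds there for all compact $I$, then $(X,\gp)$ is a strong Mackey space. To see this, let $I\subseteq(X,\gp)'$ be weak$^*$-compact and $S(y)x\coloneqq y(x)x_0$. If the implication holds for $I=[0,\infty)$, then $(X,\gp)$ is $c_0$-barrelled. Indeed, given a weak$^*$-null sequence $(y_n)$, put $\pi(0)\coloneqq0$, $\pi(1/n)\coloneqq y_n$ and $\pi(t)\coloneqq y_1$ for $t\geq1$, interpolate affinely, and let $S(t)x\coloneqq\pi(t)(x)x_0$.
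\end{remark}

The next example shows that some condition on $I$ is needed for (a)$\Leftrightarrow$(b) in Theorem \ref{thm:main}, even if the topology may depend on the family.

\begin{example}
Let $I$ be the compact ordinal space $[0,\omega_1]$, $X\coloneqq\ell^1(I)=\mathrm{C}(I)'$ and $\tau$ the weak$^*$ topology. Every sequence in $X$ vanishes on some interval $(\alpha,\omega_1)$ with $\alpha<\omega_1$, and the indicator function of $(\alpha,\omega_1]$ is continuous. So $x\mapsto x(\omega_1)$ is sequentially $\tau$-continuous, and $S(t)x\coloneqq x(\omega_1)e_t$ defines a $\tau$-bi-continuous family. However, $S(\omega_1)S(t)e_{\omega_1}$ equals $0$ for $t<\omega_1$ and $e_{\omega_1}$ for $t=\omega_1$. Hence no Hausdorff topology on $X$ makes both the orbits and the operator $S(\omega_1)$ continuous.
\end{example}

One might hope that (f)$\Rightarrow$(c) in Theorem \ref{thm:main} needs no hypothesis for semigroups and cosine families. This is false: Theorem \ref{thm:cos_auto} extends neither to semigroups nor to all sequentially complete Saks spaces.

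\begin{example}
Let $X\coloneqq\ell^2\oplus\ell^2$ and let $\tau$ be the product of the norm topology and the weak topology. This is a sequentially complete Saks space with $\tau$-metrisable unit ball. The formula
\[
S(t)(x,y)\coloneqq\bigl((\e^{-nt}(x_n+nty_n))_n,\,(\e^{-nt}y_n)_n\bigr)
\]
defines a bounded semigroup which is strongly continuous for the norm. For $t>0$ the operator $S(t)$ is compact, so it maps $\gamma$-null sequences to norm-null sequences and lies in $\calL(X,\gp)$. The sequence $(0,e_n)$ is $\gamma$-null, but $S(1/n)(0,e_n)=\e^{-1}(e_n,e_n)$ is not $\tau$-null. So the semigroup is not locally bi-equicontinuous.
\end{example}

\begin{example}
Let $X\coloneqq L^2(\R)$, $T(t)f\coloneqq f(\cdot+t)$ and $S(t)\coloneqq\frac12(T(t)+T(-t))$. This is a bounded cosine family which is strongly continuous for the norm. Put $u_m\coloneqq2^m\mathbf{1}_{[0,4^{-m}]}$ and $p(f)\coloneqq\sup_m|\langle f,u_m\rangle|$. Let $\tau$ be generated by the weak topology and the seminorms $p\circ T(t)$, $t\in\R$. These seminorms are weakly lower semicontinuous, so a bounded $\tau$-Cauchy sequence $\tau$-converges to its weak limit. We thus have a sequentially complete Saks space. Each $S(t)$ is bounded and $\tau$-continuous, so it lies in $\calL(X,\gp)$.

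Consider the weakly null sequence $f_n\coloneqq T(-2^{-n})u_n$ and fix $t\in\R$. For large $n$, the support of $T(t)f_n$ has distance at least $2^{-n}$ from $0$. So $\langle T(t)f_n,u_m\rangle$ vanishes for $m>n/2$, and its modulus is always at most $2^{m-n}$. Hence $p(T(t)f_n)\leq2^{-n/2}$ for large $n$, and $(f_n)$ is $\gamma$-null. But $p(S(2^{-n})f_n)\geq\frac12$, so the cosine family is not locally bi-equicontinuous.
\end{example}

Finally, Theorem \ref{thm:unique} does not carry over to semigroups in general.

\begin{example}\label{ex:l2}
Let $X\coloneqq\ell^2$ and let $\tau$ be generated by the seminorms $p_u(x)\coloneqq\sup_n|\langle x,u_n\rangle|$, where $u=(u_n)$ is weakly null. This system is closed under finite maxima and positive multiples, and $\tau$ is finer than the weak topology. A $\tau$-null sequence $u$ is weakly null, so $\norm{u_n}^2\leq p_u(u_n)\to0$. Thus $\gp$ is the norm topology. The norm is not tight, since $\norm{\cdot}\leq p_u+\frac12\norm{\cdot}$ would give an isomorphic embedding of $\ell^2$ into $c_0$. So this separable, sequentially complete Saks space is not C-sequential.

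Nevertheless, every locally $\tau$-bi-continuous semigroup is locally $\gamma$-equicontinuous. Indeed, it is strongly continuous for the norm by Theorem \ref{thm:main}, and hence so is its Hilbert space adjoint. Let $u$ be weakly null, $t_0>0$ and $\eps>0$. The sets $C_n\coloneqq\{S(t)^*u_n\mid t\leq t_0\}$ are norm-compact. For every $x$ we have $\sup_{v\in C_n}|\langle x,v\rangle|\to0$, because $\{S(t)x\mid t\leq t_0\}$ is norm-compact. Listing finite $\eps$-nets of $C_1,C_2,\dots$ one after the other, we obtain a weakly null sequence $v$ with
\[
p_u(S(t)x)\leq p_v(x)+\eps\norm{x}\quad(t\leq t_0,\ x\in X).
\]
So the semigroup is locally equitight, and Proposition \ref{prop:sets} (a) applies.
\end{example}

\section{Applications and consequences}\label{sect:appl}

\subsection{Reduction to the C-sequential case}

The Saks spaces $(X,\norm{\cdot},\tau)$ and $(X,\norm{\cdot},\gp)$ have the same norm-bounded convergent sequences. By Propositions \ref{prop:saks} and \ref{prop:sets} and Theorem \ref{thm:main}, they also have the same bounded bi-equicontinuous sets and the same locally bi-continuous families on $[0,\infty)$. The second space is always C-sequential, and it is sequentially complete if the first one is. So a theorem about these notions holds on all sequentially complete Saks spaces once it holds on the C-sequential ones. This applies to the generation and approximation theorems and to the Weierstra{\ss} and d'Alembert formulas in \cite[Section 6]{KSe26}, where $\gamma$ has to be read as $\gp$.

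\subsection{Spaces of bounded continuous functions}

Let $\Omega$ be a non-empty metrisable space. We consider the Saks space $(\Cb(\Omega),\norm{\cdot}_\infty,\tco)$, where $\tco$ is the compact-open topology. A \emph{measure} is a finite signed or complex Borel measure on $\Omega$, and the \emph{weak topology} on measures is the one induced by $\Cb(\Omega)$. A set $H$ of measures is \emph{uniformly tight} if for each $\eps>0$ there is a compact $K\subseteq\Omega$ with $|\mu|(\Omega\setminus K)\leq\eps$ for all $\mu\in H$. Note that $|\mu|(\Omega\setminus K)$ is the supremum of $|\int f\,\dd\mu|$ over all $f$ in the unit ball which vanish on $K$. So Lemma \ref{lem:tight} gives, for norm-bounded $H$, the well-known equivalence
\begin{equation}\label{eq:tight}
f\mapsto\sup_{\mu\in H}\Bigl|\int f\,\dd\mu\Bigr|\text{ is $\gamma$-continuous}\quad\Longleftrightarrow\quad H\text{ is uniformly tight}.
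\end{equation}

\begin{proposition}\label{prop:Cb}
The topology $\gp$ on $\Cb(\Omega)$ is generated by the seminorms $q_H(f)\coloneqq\sup_{\mu\in H}\int|f|\,\dd\mu$, where $H$ is a weakly compact set of positive measures.
\end{proposition}

\begin{proof}
Let $(f_n)$ be $\gamma$-null. The bounded functions $g_n\coloneqq\sup_{k\geq n}|f_k|$ are continuous on compact sets, hence continuous, and $g_n\downarrow0$ pointwise. By Dini's theorem on $H$, we have $q_H(f_n)\leq q_H(g_n)\to0$. So $q_H$ is $\gp$-continuous.

Conversely, let $q$ be a $\gp$-continuous seminorm and put $\widetilde q(g)\coloneqq\sup_{|f|\leq g}q(f)$ for $g\geq0$. Let $H$ be the weak$^*$-compact set of positive functionals $\mu$ on $\Cb(\Omega)$ with $\mu(g)\leq\widetilde q(g)$ for all $g\geq0$. If $g_n\downarrow0$ pointwise in $\Cb(\Omega)$ and $|f_n|\leq g_n$, then $(f_n)$ is $\gamma$-null by Dini's theorem. Hence $\widetilde q(g_n)\to0$, and $H$ consists of measures by the Daniell--Stone theorem. For $y\in K_q$ the modulus of $y$, given by $g\mapsto\sup_{|f|\leq g}|y(f)|$ for $g\geq0$, belongs to $H$. Thus $q\leq q_H$.
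\end{proof}

Here $\gamma$ and $\gp$ are the strict topologies $\beta_0$ and $\beta_1$ of Sentilles \cite{Sen72}, although we do not need this. In the next theorem, the sufficiency of (d) is essentially known, see \cite{Sen72} and \cite[Section 4]{Kun09}. The point is its necessity.

\begin{theorem}\label{thm:Cb}
For a non-empty metrisable space $\Omega$ the following are equivalent.
\begin{enumerate}
\item Every locally $\tco$-bi-continuous semigroup on $\Cb(\Omega)$ is locally $\gamma$-equicontinuous.
\item Every locally $\tco$-bi-continuous cosine family on $\Cb(\Omega)$ is locally $\gamma$-equicontinuous.
\item $(\Cb(\Omega),\gamma)$ is C-sequential.
\item Every weakly compact set of positive measures on $\Omega$ is uniformly tight.
\end{enumerate}
If $\Omega$ is a Borel, or just coanalytic, subset of a Polish space, then these statements hold if and only if $\Omega$ is Polish.
\end{theorem}

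\begin{proof}
If (d) holds, then the seminorms $q_H$ are tight, and (c) follows from Proposition \ref{prop:Cb}. By Theorem \ref{thm:main}, (c) implies (a) and (b). Assume now that (a) or (b) holds. We prove (d) in three steps. Fix a metric $d$ on $\Omega$ and let $\Omega'$ be the closed set of non-isolated points.

(i) We claim that a linear map $A$ on $\Cb(\Omega)$ is $\gamma$-continuous if it maps $\gamma$-null sequences to norm-null sequences. Such an $A$ is bounded. Let $S(t)$ be $\sum_{k\geq0}t^kA^k/k!$ in case (a) and $\sum_{k\geq0}t^{2k}A^k/(2k)!$ in case (b). This is a semigroup or a cosine family, respectively. It has the form $S(t)=\id+B(t)A$ with $B$ continuous in the operator norm, so it is locally $\tco$-bi-continuous. By assumption, $S(t)$ is $\gamma$-continuous. Hence so is $A_t\coloneqq t^{-1}(S(t)-\id)$, respectively $A_t\coloneqq2t^{-2}(S(t)-\id)$. We have $\norm{A-A_t}\to0$ as $t\to0$, and
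\[
p(Af)\leq p(A_tf)+\norm{A-A_t}\,\norm{f}_\infty\quad(p\in\calN_\gamma).
\]
So the claim follows from Proposition \ref{prop:saks} (a).

By dominated convergence, the claim applies to $Af\coloneqq(\int f\,\dd\mu)\mathbf{1}$. By \eqref{eq:tight}, every single measure $\mu$ is therefore tight. On tight positive measures, the weak topology is induced by the metric
\[
\varrho(\mu,\nu)\coloneqq\sup\Bigl\{\Bigl|\int f\,\dd(\mu-\nu)\Bigr|\;\Big|\;f\colon\Omega\to[-1,1]\text{ is $1$-Lipschitz}\Bigr\},
\]
see \cite[Theorem 8.3.2]{Bog07}.

(ii) Let $\Omega'\neq\varnothing$ and let $H\neq\varnothing$ be a weakly compact set of positive measures concentrated on $\Omega'$. We show that $H$ is uniformly tight. Each $\mu\in H$ is tight, so it is a $\varrho$-limit of positive measures with finite support in $\Omega'$. For each $k\in\N$ approximate the points of a finite $1/k$-net of $H$ within $1/k$ by such measures, and list the results one after the other. We obtain a sequence $(\nu_n)$ with $\varrho(\nu_n,H)\to0$ such that every $\mu\in H$ is the limit of a subsequence.

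Every ball around a point of $\Omega'$ is infinite. So we can move each atom of $\nu_n$ by less than $1/n$ to a point outside the support of $\nu_n$. The resulting measure $\nu_n'$ is singular to $\nu_n$, and $\varrho(\nu_n,\nu_n')\leq\nu_n(\Omega)/n\to0$. The set $H_1\coloneqq H\cup\{\nu_n,\nu_n'\mid n\in\N\}$ is $\varrho$-compact. For $f\in\Cb(\Omega)$ the map $\mu\mapsto\int f\,\dd\mu$ is uniformly continuous on $H_1$, so $\mu_n\coloneqq\nu_n-\nu_n'$ tends weakly to $0$. The seminorm
\[
q(f)\coloneqq\sup_{n\in\N}\Bigl|\int f\,\dd\mu_n\Bigr|\leq2q_{H_1}(f)
\]
is $\gp$-continuous by Proposition \ref{prop:Cb}.

Choose $z_0\in\Omega'$ and distinct points $z_n\neq z_0$ with $z_n\to z_0$. Choose continuous functions $h_n\colon\Omega\to[0,1]$ with pairwise disjoint supports and $h_n(z_n)=1$. The series
\[
Af\coloneqq\sum_{n=1}^\infty\Bigl(\int f\,\dd\mu_n\Bigr)h_n
\]
converges uniformly, and $\norm{Af}_\infty=q(f)=\sup_{n\in\N}|(Af)(z_n)|$. By the first equality and (i), $A$ is $\gamma$-continuous. By the second equality $q$ is $\gamma$-continuous, since $\{z_n\mid n\in\N_0\}$ is compact. Given $\eps>0$, \eqref{eq:tight} now yields a compact $K$ with
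\[
\nu_n(\Omega\setminus K)\leq|\mu_n|(\Omega\setminus K)\leq\eps\quad(n\in\N).
\]
As $\Omega\setminus K$ is open, the portmanteau theorem gives $\mu(\Omega\setminus K)\leq\eps$ for all $\mu\in H$.

(iii) Let $H\neq\varnothing$ be any weakly compact set of positive measures. If $D\subseteq\Omega\setminus\Omega'$ is closed in $\Omega$, then all subsets of $D$ are open and closed, and its compact subsets are finite. So the functions $\mu\mapsto\mu(D\setminus F)$ are continuous on $H$, and by (i) they decrease to $0$ along the finite sets $F\subseteq D$. Dini's theorem gives
\begin{equation}\label{eq:dini}
\inf_{F\subseteq D\text{ finite}}\ \sup_{\mu\in H}\mu(D\setminus F)=0.
\end{equation}
This proves (d) if $\Omega'=\varnothing$.

Otherwise, choose $r\colon\Omega\to\Omega'$ with $d(z,r(z))\leq2d(z,\Omega')$ for all $z$. Then $r$ is the identity on $\Omega'$. It is continuous, because $d(r(z),z')\leq3d(z,z')$ for $z'\in\Omega'$ and all other points are isolated. Let $\eps>0$. Applying (ii) to the image of $H$ under $r$, we find a non-empty compact $K\subseteq\Omega'$ such that $Z\coloneqq r^{-1}(K)$ satisfies $\mu(\Omega\setminus Z)\leq\eps$ for all $\mu\in H$. Since $Z\cap\Omega'=K$, the closed sets $D_j\coloneqq\{z\in Z\mid d(z,K)\geq1/j\}$ do not meet $\Omega'$. By \eqref{eq:dini}, there are finite sets $F_j$ with $\mu(D_j\setminus F_j)\leq2^{-j}\eps$ for all $\mu\in H$. The set
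\[
L\coloneqq Z\setminus\bigcup_{j\in\N}(D_j\setminus F_j)
\]
contains $K$ and has only finitely many points outside any neighbourhood of $K$. So $L$ is compact, and $\mu(\Omega\setminus L)\leq2\eps$ for all $\mu\in H$. This proves (d).

Polish spaces satisfy (d) by Prohorov's theorem. Conversely, Preiss \cite{Pre73} proved that a coanalytic subset of a Polish space is Polish if every weakly compact set of probability measures on it is uniformly tight.
\end{proof}

For instance, the proof gives a bi-continuous semigroup on $\Cb(\Q)$ which is continuous in the operator norm but not locally $\gamma$-equicontinuous. Unlike \cite[Example 4.1]{Far11}, it does not come from a discontinuous functional, since all measures on $\Q$ are tight. For general Saks spaces we have no intrinsic characterisation of property (a). By Example \ref{ex:l2}, it is strictly weaker than being C-sequential.

\subsection{A generation theorem for cosine families}

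Kruse and Seifert ask in \cite[Remark 6.13]{KSe26} whether their Hille--Yosida theorem \cite[Theorem 6.6]{KSe26}, which preserves the constant in the growth bound, has an analogue for cosine families. We show that it does.

Let $(X,\eta)$ be a sequentially complete Hausdorff locally convex space. The \emph{generator} of a strongly continuous cosine family is given by $Ax\coloneqq\lim_{t\to0+}2t^{-2}(S(t)x-x)$ on its maximal domain. The \emph{resolvent set} $\rho_\eta(A)$ consists of the $\lambda$ for which $\lambda-A$ has an inverse $R(\lambda,A)\in\calL(X,\eta)$. We put
\[
W_\alpha(\lambda,m)x\coloneqq\frac{(\lambda-\alpha)^{m+1}}{m!}\frac{\dd^m}{\dd\lambda^m}\bigl(\lambda R(\lambda^2,A)x\bigr)\quad(\lambda>\alpha,\ m\in\N_0),
\]
where the existence of the derivatives is part of any condition on $W_\alpha$. We use \cite[Chapter 1, Theorem 4.4]{XL98} in the form of \cite[Proposition 6.10]{KSe26}. For $\alpha\geq0$, an operator $A$ generates a strongly continuous cosine family with $(\e^{-\alpha t}S(t))_{t\geq0}$ equicontinuous if and only if $A$ is closed and densely defined, $(\alpha^2,\infty)\subseteq\rho_\eta(A)$, and the operators $W_\alpha(\lambda,m)$ are equicontinuous. In this case
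\begin{equation}\label{eq:laplace}
\lambda R(\lambda^2,A)x=\int_0^\infty\e^{-\lambda t}S(t)x\,\dd t\quad(\lambda>\alpha,\ x\in X).
\end{equation}

\begin{theorem}\label{thm:generation}
Let $(X,\norm{\cdot},\tau)$ be a sequentially complete Saks space, $\eta\in\{\gamma,\gp\}$, $\omega\geq0$ and $M\geq1$. For a linear operator $(A,D(A))$ on $X$ the following are equivalent.
\begin{enumerate}
\item $A$ generates an $\eta$-strongly continuous, locally $\eta$-equicontinuous cosine family with $\norm{S(t)}\leq M\e^{\omega t}$ for all $t\geq0$.
\item $A$ generates an $\eta$-strongly continuous cosine family, and for all $\alpha>\omega$ and $p\in\calN_\eta$ there is $q\in\calN_\eta$ with
\[
p(\e^{-\alpha t}S(t)x)\leq Mq(x)\quad(t\geq0,\ x\in X).
\]
\item $A$ is $\eta$-densely defined, $(\omega^2,\infty)\subseteq\rho_\eta(A)$, and for all $\alpha>\omega$ and $p\in\calN_\eta$ there is $q\in\calN_\eta$ with
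\[
p(W_\alpha(\lambda,m)x)\leq Mq(x)\quad(\lambda>\alpha,\ m\in\N_0,\ x\in X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The space $(X,\eta)$ is sequentially complete by Proposition \ref{prop:saks} (b).

``(a)$\Rightarrow$(b)'' Put $q(x)\coloneqq M^{-1}\sup_{t\geq0}p(\e^{-\alpha t}S(t)x)$. Then $q\leq\norm{\cdot}$, and $q$ is $\eta$-continuous by \eqref{eq:weight} with $k(t)=\e^{-\alpha t}$.

``(b)$\Rightarrow$(c)'' The quoted theorem gives the density of $D(A)$ and the inclusion. Differentiating \eqref{eq:laplace}, we get
\[
p(W_\alpha(\lambda,m)x)\leq\frac{(\lambda-\alpha)^{m+1}}{m!}\int_0^\infty t^m\e^{-(\lambda-\alpha)t}\,\dd t\;Mq(x)=Mq(x).
\]

``(c)$\Rightarrow$(a)'' The operator $A$ is closed because $\rho_\eta(A)\neq\varnothing$. By the quoted theorem, it generates an $\eta$-strongly continuous, exponentially $\eta$-equicontinuous cosine family, and \eqref{eq:laplace} holds for large $\lambda$. As in \cite[Proposition 6.12]{KSe26}, we recover the bound from the Laplace transform. Let $t>0$, $\alpha>\omega$, $p\in\calN_\eta$ and $y\in K_p$. The scalar Post--Widder inversion formula \cite[Theorem 1.7.7]{ABHN11}, applied to the continuous, exponentially bounded function $y(S(\cdot)x)$, reads
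\[
y(S(t)x)=\lim_{m\to\infty}(-1)^m\Bigl(1-\frac{\alpha t}{m}\Bigr)^{-m-1}y\bigl(W_\alpha(m/t,m)x\bigr).
\]
Hence $|y(S(t)x)|\leq M\e^{\alpha t}\norm{x}$. Take the supremum over $y$ and $p$, and let $\alpha\downarrow\omega$.
\end{proof}

\begin{remark}
For $\eta=\gp$, the families in (a) are exactly the locally $\tau$-bi-continuous cosine families with the given bound. The case $\eta=\gamma$ covers the setting of \cite[Theorem 6.6]{KSe26}, where $(X,\tau)$ is sequentially complete and $\calN_\tau$ is countably quasi-convex. Indeed, replacing the norm by $\sup_{p\in\calN_\tau}p$ does not change $\calN_\tau$ and gives a Saks space, in which $\tau=\gamma$ by Remark \ref{rem:submixed} (a). In that theorem, condition (a) takes the form that for all $t_0\geq0$ and $p\in\calN_\tau$ there is $q\in\calN_\tau$ with $p(\e^{-\omega t}S(t)x)\leq Mq(x)$ for $t\leq t_0$. This is equivalent to our formulation: take $q(x)\coloneqq M^{-1}\sup_{t\leq t_0}p(\e^{-\omega t}S(t)x)$ in one direction, and the supremum over $p$ in the other.
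\end{remark}

\end{document}
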